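\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition} \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Zakharov system with wave data in $H^{-1/2}$]{On the global well-posedness of the Zakharov system on $\bR^2$ with wave data in $H^{-1/2} \times H^{-3/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Zakharov system on $\bR^2$ is globally well-posed in $H^{1/2} \times H^{-1/2} \times H^{-3/2}$ below the mass of the ground state. The wave data may be arbitrarily large, no symmetry is assumed, and their regularity is the lowest allowed by the local theory. The proof uses a family of modified energies built from the resolvent of the Schr\"odinger operator whose potential is the full wave component. An exact identity removes the leading non-resonant interactions from their time derivatives.
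\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the Zakharov system
\begin{equation} \label{equ:zakharov}
 \left\{ \begin{aligned}
  i \partial_t u + \Delta u &= n u \quad \text{on } \bR \times \bR^2, \\
  \partial_t^2 n - \Delta n &= \Delta |u|^2, \\
  (u, n, \partial_t n)|_{t=0} &= (u_0, n_0, n_1) \in \cH^{s,l} := H^s \times H^l \times H^{l-1},
 \end{aligned} \right.
\end{equation}
which models Langmuir waves in a plasma \cite{Z}. Here $u$ is complex-valued and $n$ is real-valued. We show that below the ground state mass, \eqref{equ:zakharov} is globally well-posed for $(s,l) = (\frac12, -\frac12)$. This is half a derivative below the energy space in each component, and it closes the gap between the local and the global theory in the wave exponent~$l$.

\medskip

Sufficiently regular solutions conserve the mass $\|u\|_2^2$ and the energy
\begin{equation} \label{equ:hamiltonian}
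 \|\nabla u\|_2^2 + \int_{\bR^2} n |u|^2 \, dx + \frac12 \|n\|_2^2 + \frac12 \bigl\| |\nabla|^{-1} \partial_t n \bigr\|_2^2.
\end{equation}
Let $Q$ be the positive radial $H^1$ solution of $\Delta Q - Q + Q^3 = 0$. By Weinstein's inequality \cite{W},
\begin{equation} \label{equ:weinstein}
 \|f\|_4^4 \leq 2 \|Q\|_2^{-2} \|f\|_2^2 \|\nabla f\|_2^2,
\end{equation}
the energy is coercive when $\|u_0\|_2 < \|Q\|_2$. Under this condition Added and Added \cite{AA} obtained global smooth solutions. Glangetas and Merle \cite{GM} showed that smooth solutions of larger mass can blow up. Well-posedness in the energy space is due to Bourgain and Colliander \cite{BC}, and Ginibre, Tsutsumi and Velo \cite{GTV} extended the local theory to $\cH^{1/2,0}$. Bejenaru, Herr, Holmer and Tataru \cite{BHHT} then proved local well-posedness in $\cH^{0,-1/2}$. They also showed that the flow map fails to be $C^2$ when $l < -\frac12$.

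\medskip

It is natural to ask whether these infinite energy solutions are global below the ground state mass. In one dimension, Colliander, Holmer and Tzirakis \cite{CHT} proved global well-posedness in $\cH^{0,-1/2}$ by iterating the local theory with the help of mass conservation. In two dimensions that iteration does not close, and the known results rest on the $I$-method of \cite{CKSTT}. Fang, Pecher and Zhong \cite{FPZ} treated $l = 0$ and $s > \frac34$. Pecher \cite{P} allowed some negative values of $l$. Kishimoto \cite{K} enlarged Pecher's range by a resonant decomposition, reaching $s > \frac{9}{14}$ for $l = 0$. To our knowledge these are the best previous results. Their ranges remain at a positive distance from both $l = -\frac12$ and $s = \frac12$.

\subsection{Regularization procedure}

For $N \geq 1$ define the Fourier multiplier
\[
 m_N = (1 - N^{-2} \Delta)^{-1/2}.
\]
We use $m_N$ to measure the wave component, but we regularize $u$ in a way that depends on $n$. Let $H = -\Delta + n$. Whenever $H + N^2$ is invertible, set
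\begin{equation} \label{equ:regularization}
 R_N = (H + N^2)^{-1}, \qquad v_N = N^2 R_N u, \qquad w_N = u - v_N.
\end{equation}
Then
\begin{equation} \label{equ:elliptic}
 H v_N = N^2 w_N,
\end{equation}
so $N^2 w_N$ is the Yosida approximation of $Hu$. If $n = 0$, then $v_N = m_N^2 u$.

\subsection{Statement of the main result}

We write $\cH = \cH^{1/2,-1/2}$.

\begin{theorem} \label{thm:main}
Let $(u_0, n_0, n_1) \in \cH$, with $n_0, n_1$ real-valued and $\|u_0\|_2 < \|Q\|_2$. Then \eqref{equ:zakharov} has a unique global solution
\[
 (u, n, \partial_t n) \in C\bigl(\bR; H^{1/2}(\bR^2) \times H^{-1/2}(\bR^2) \times H^{-3/2}(\bR^2)\bigr).
\]
For every $T > 0$, the map from such data to the solution is continuous from $\cH$ to $C([-T,T]; \cH)$. Uniqueness is understood locally in time in the class of \cite{BHHT}, see Proposition~\ref{prop:known}.
\end{theorem}

\begin{remark}
In particular, the local solution of \cite{BHHT} is global for all data below the ground state mass in $\cH^{s,l}$ with $s \geq \frac12$ and $l \geq -\frac12$. By \cite{GM}, the constant $\|Q\|_2$ cannot be increased.
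\end{remark}

The proof is based on the modified energies
\begin{equation} \label{equ:energy}
 \begin{aligned}
 E_N &= \|\nabla v_N\|_2^2 + \int_{\bR^2} n |v_N|^2 \, dx + N^2 \|w_N\|_2^2 \\
 &\qquad + \frac12 \|m_N n\|_2^2 + \frac12 \bigl\| m_N \jb{\nabla}^{-1} \partial_t n \bigr\|_2^2.
 \end{aligned}
\end{equation}
They have two useful features. First, the Schr\"odinger part of $E_N$ is the quadratic form of a function of $H$, evaluated at $u$. It therefore changes only through the motion of $n$, at the rate $\int \partial_t n \, |v_N|^2 \, dx$. Second, \eqref{equ:elliptic} implies
\begin{equation} \label{equ:density}
 |u|^2 = m_N^{-2} |v_N|^2 + N^{-2} \bigl( 2 |\nabla v_N|^2 + 2 n |v_N|^2 + N^2 |w_N|^2 \bigr).
\end{equation}
The wave part of $E_N$ changes at the rate $-\int (m_N^2 \partial_t n) |u|^2 \, dx$, up to a lower order term, so the leading contributions cancel exactly. The remaining terms can be estimated with the $L^4$ Strichartz inequality on short time intervals.

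\begin{remark}
Several ingredients have precedents. L\"uhrmann and Mendelson \cite{LM} kept a rough wave, without truncation, in the potential term of a modified energy in order to produce a cancellation in its time derivative. Summing over a spectral parameter to control a Sobolev norm goes back to the work of Killip, Vi\c{s}an and Zhang \cite{KVZ} and of Koch and Tataru \cite{KTa} on integrable equations. Strichartz estimates on frequency dependent time intervals were used by Burq, G\'erard and Tzvetkov \cite{BGT} and by Koch and Tzvetkov \cite{KTz}.
\end{remark}

\begin{remark}
Our estimates require $E_N$ to be small compared with $N$. This is the origin of the exponents $s = \frac12$ and $l = -\frac12$. We do not treat Schr\"odinger data with $0 \leq s < \frac12$.
\end{remark}

\subsection{Notation}

We fix $\mu < \|Q\|_2$ and only consider $\|u\|_2 \leq \mu$. Implicit constants in $\lesssim$ and $\sim$ depend at most on $\mu$. We write $\|\cdot\|_p$ for the norm of $L^p(\bR^2)$, $L^q_I L^p$ for $L^q(I; L^p(\bR^2))$, and $\jb{\xi} = (1 + |\xi|^2)^{1/2}$. The letters $K, M, N$ denote dyadic numbers $\geq 1$. The $P_K$ are the usual inhomogeneous Littlewood--Paley projections, and $u_K = P_K u$.

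\medskip

\noindent {\it Organization of the paper:} Section~\ref{sec:preliminaries} contains the linear estimates and the properties of $v_N$ and $E_N$ at a fixed time. In Section~\ref{sec:proof} we recall the local theory, bound the growth of the modified energies, and deduce Theorem~\ref{thm:main}.

\section{Preliminaries} \label{sec:preliminaries}

\subsection{Product and Strichartz estimates}

We use the rescaled norms
\[
 \|f\|_{\sigma,K} = \|m_K^{-\sigma} f\|_2, \qquad \|f\|_{*,K} = \|f\|_\infty + \|\nabla f\|_{1/2,K}.
\]
By scaling and Sobolev embedding,
\begin{equation} \label{equ:sobolev}
 \|f\|_{*,K} \lesssim K \|f\|_{3/2,K}, \qquad \|f\|_4 + K^{-1} \|\nabla f\|_4 \lesssim K^{1/2} \|f\|_{3/2,K}.
\end{equation}

\begin{lemma} \label{lem:products}
For $|\sigma| \leq \frac32$ and $K \geq 1$,
\begin{align}
 \|f g\|_{\sigma,K} &\lesssim \|f\|_{*,K} \|g\|_{\sigma,K}, \label{equ:product1} \\
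 \|P_K (f g)\|_{4/3} &\lesssim \bigl( \|f\|_4 + K^{-1} \|\nabla f\|_4 \bigr) \|g\|_{-1/2,K}. \label{equ:product2}
\end{align}
\end{lemma}

\begin{proof}
In \eqref{equ:product1} we may take $K = 1$ by scaling, and $\sigma = \frac32$ by duality and interpolation. We have $\|P_1 f\|_{W^{2,\infty}} \lesssim \|f\|_\infty$ and $\|f - P_1 f\|_{H^{3/2}} \lesssim \|\nabla f\|_{H^{1/2}}$. The claim follows because $H^{3/2}(\bR^2)$ is an algebra.

For \eqref{equ:product2}, write
\[
 P_K(fg) = P_K \bigl( f P_{\leq 8K} g \bigr) + \sum_{M > 8K} P_K \bigl( \widetilde{P}_M f \, P_M g \bigr),
\]
where $\widetilde{P}_M$ is a fattened projection to frequencies $|\xi| \sim M$. Then use H\"older's inequality together with $\|P_{\leq 8K} g\|_2 \lesssim \|g\|_{-1/2,K}$ and, for $M > 8K$,
\[
 \|\widetilde{P}_M f\|_4 \lesssim M^{-1} \|\nabla f\|_4, \qquad \|P_M g\|_2 \lesssim (M/K)^{1/2} \|g\|_{-1/2,K}. \qedhere
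\]
\end{proof}

\begin{lemma} \label{lem:strichartz}
Let $I = [t_0, t_1]$, $\delta > 0$ and $(i \partial_t + \Delta) f = h_1 + h_2$ on $I \times \bR^2$. Then
\[
 \|f\|_{L^2_I L^4} \lesssim \delta^{1/4} \|f(t_0)\|_2 + \delta^{-1/4} \|f\|_{L^2_I L^2} + \delta^{1/2} \|h_1\|_{L^2_I L^{4/3}} + \delta^{3/4} \|h_2\|_{L^2_I L^2}.
\]
\end{lemma}

\begin{proof}
Let $J \subset I$ be an interval with $|J| \leq 2\delta$ and let $t_J \in J$. The Strichartz inequality
\[
 \|f\|_{L^4_J L^4} \lesssim \|f(t_J)\|_2 + \|h_1\|_{L^{4/3}_J L^{4/3}} + \|h_2\|_{L^1_J L^2}
\]
and H\"older's inequality in time give
\[
 \|f\|_{L^2_J L^4} \lesssim \delta^{1/4} \|f(t_J)\|_2 + \delta^{1/2} \|h_1\|_{L^2_J L^{4/3}} + \delta^{3/4} \|h_2\|_{L^2_J L^2}.
\]
If $|I| < \delta$, take $J = I$ and $t_J = t_0$. Otherwise partition $I$ into intervals with $\delta \leq |J| \leq 2 \delta$, choose $t_J$ with $\|f(t_J)\|_2 \leq \delta^{-1/2} \|f\|_{L^2_J L^2}$, and sum the squares.
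\end{proof}

\subsection{Resolvent estimates}

Let $K_0$ be dyadic, and set
\[
 N_0 = K_0^2, \qquad K_+ = \max(K, N_0), \qquad \lambda_K = \log(2K/K_0) \quad (K \geq K_0).
\]
For a triple $X = (u, n, \dot{n})$ define
\begin{equation} \label{equ:F}
 F_{N_0}(X) = \int_{\bR^2} \frac{\jb{\xi}^2 |\widehat{u}|^2 + |\widehat{n}|^2 + \jb{\xi}^{-2} |\widehat{\dot{n}}|^2}{N_0 + |\xi|} \, d\xi + N_0^{-1/2}.
\end{equation}
Then
\begin{equation} \label{equ:F_controls}
 \|X\|_{\cH}^2 \lesssim N_0 F_{N_0}(X), \qquad \bigl\| 1_{|\nabla| \geq N_0} X \bigr\|_{\cH}^2 \lesssim F_{N_0}(X).
\end{equation}
The integral in \eqref{equ:F} is the square of a norm that is $\lesssim \|X\|_{\cH}$, and it tends to zero as $N_0 \to \infty$. Hence $F_{N_0} \to 0$ uniformly on compact subsets of $\cH$.

In this subsection $u, n, \dot{n} \in H^\infty := \bigcap_k H^k(\bR^2)$, the functions $n$ and $\dot{n}$ are real, and $\dot{n}$ takes the place of $\partial_t n$ in \eqref{equ:energy}. We assume
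\begin{equation} \label{equ:small}
 \|u\|_2 \leq \mu, \qquad F_{N_0}(X) \leq \varepsilon^2, \qquad 0 < \varepsilon \leq \varepsilon_0,
\end{equation}
where $\varepsilon_0 = \varepsilon_0(\mu)$ is sufficiently small. This forces $N_0 \geq \varepsilon_0^{-4}$ and
\begin{equation} \label{equ:u_dyadic}
 \sum_{K} K^2 K_+^{-1} \|u_K\|_2^2 \lesssim \varepsilon^2.
\end{equation}

\begin{lemma} \label{lem:resolvent}
Assume \eqref{equ:small} and let $K \geq K_0$. Then $H + K^2$ is invertible on $L^2$. With $r_K = v_K - m_K^2 u$, we have
\begin{align}
 \|n\|_{-1/2,K} + K^{-1} \|\dot{n}\|_{-3/2,K} &\lesssim \varepsilon K_+^{1/2}, \label{equ:n_bound} \\
 \|v_K\|_{*,K} \lesssim \|m_K^2 u\|_{*,K} &\lesssim K_+^{1/2} \lambda_K, \label{equ:v_bound} \\
 \|r_K\|_{3/2,K} + K^{-1} \|R_K (\dot{n} v_K)\|_2 &\lesssim \varepsilon K^{-2} K_+ \lambda_K. \label{equ:r_bound}
\end{align}
\end{lemma}

\begin{proof}
The symbol of $m_K$ satisfies
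\begin{equation} \label{equ:symbol}
 m_K(\xi) \sim \frac{K}{K + |\xi|} \leq \frac{K_+}{N_0 + |\xi|}, \qquad \jb{\xi} m_K(\xi) \leq K,
\end{equation}
which gives \eqref{equ:n_bound}. Since $K_+^{1/2} \leq K$, it follows from \eqref{equ:product1} and \eqref{equ:sobolev} that
\[
 \|n f\|_{-1/2,K} \lesssim \varepsilon K_+^{1/2} \|f\|_{*,K} \lesssim \varepsilon K^2 \|f\|_{3/2,K}.
\]
As $-\Delta + K^2 = K^2 m_K^{-2}$, a Neumann series inverts $H + K^2 \colon H^{3/2} \to H^{-1/2}$. Because $n$ is bounded, the inverse maps $L^2$ into $H^2$, so it is the resolvent of the self-adjoint operator $H$. The Neumann series and duality give
\begin{equation} \label{equ:resolvent}
 \|R_K f\|_{3/2,K} \lesssim K^{-2} \|f\|_{-1/2,K}, \qquad \|R_K f\|_{1/2,K} \lesssim K^{-2} \|f\|_{-3/2,K}.
\end{equation}

The definition of $v_K$ says that $r_K = -K^{-2} m_K^2 (n v_K)$. Therefore
\begin{equation} \label{equ:r_first}
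 \|r_K\|_{3/2,K} = K^{-2} \|n v_K\|_{-1/2,K} \lesssim \varepsilon K^{-2} K_+^{1/2} \|v_K\|_{*,K}.
\end{equation}
By \eqref{equ:sobolev}, $\|r_K\|_{*,K} \lesssim \varepsilon \|v_K\|_{*,K}$. Absorbing this term proves the first inequality in \eqref{equ:v_bound}. For the second, \eqref{equ:symbol} gives
\[
 \|\nabla m_K^2 u\|_{1/2,K} = \|\nabla m_K^{3/2} u\|_2 \lesssim \varepsilon K_+^{1/2}.
\]
Next we apply Bernstein's inequality, using the mass at frequencies $\leq K_0$ and \eqref{equ:u_dyadic} above $K_0$. This gives
\[
 \|m_K^2 u\|_\infty \lesssim K_0 + \sum_{M > K_0} \min(1, K^2/M^2) \, \varepsilon M_+^{1/2} \lesssim K_+^{1/2} \lambda_K.
\]
Finally, \eqref{equ:r_bound} follows from \eqref{equ:r_first} and from
\[
 \|R_K(\dot{n} v_K)\|_2 \lesssim K^{-2} \|\dot{n}\|_{-3/2,K} \|v_K\|_{*,K},
\]
which is a consequence of \eqref{equ:resolvent} and \eqref{equ:product1}.
\end{proof}

The next lemma is the only step of the a priori estimate that needs $\mu < \|Q\|_2$.

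\begin{lemma} \label{lem:coercive}
Under the assumption \eqref{equ:small},
\[
 \cE(X) := \sum_{N \geq N_0} N^{-1} \bigl( E_N + N^{1/2} \bigr) \sim F_{N_0}(X).
\]
\end{lemma}

\begin{proof}
Fix $N \geq N_0$ and drop it from $v_N, w_N, r_N, m_N$. Lemma~\ref{lem:resolvent} gives
\[
 \|v\|_\infty \lesssim N^{1/2} \log N, \qquad \|\nabla r\|_2 + N \|r\|_2 \lesssim \log N.
\]
In particular $\|v\|_2 \leq \mu + O(N^{-1} \log N)$. Fix $\theta$ with $\mu / \|Q\|_2 < \theta < 1$. Since $N \geq \varepsilon_0^{-4}$ is large, \eqref{equ:weinstein} yields
\begin{align*}
 \bigl\| m^{-1} |v|^2 \bigr\|_2^2 &= \|v\|_4^4 + N^{-2} \bigl\| \nabla |v|^2 \bigr\|_2^2 \\
 &\leq \bigl( 2 \|Q\|_2^{-2} \|v\|_2^2 + 4 N^{-2} \|v\|_\infty^2 \bigr) \|\nabla v\|_2^2 \leq 2 \theta^2 \|\nabla v\|_2^2.
\end{align*}
Hence
\[
 \Bigl| \int_{\bR^2} n |v|^2 \, dx \Bigr| \leq \sqrt{2} \, \theta \|m n\|_2 \|\nabla v\|_2 \leq \theta \Bigl( \|\nabla v\|_2^2 + \frac12 \|m n\|_2^2 \Bigr).
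\]
By Plancherel's theorem, $\|\nabla f\|_2^2 + N^2 \|u - f\|_2^2$ is minimized at $f = m^2 u$, with value $\|\nabla m u\|_2^2$. Since $v = m^2 u + r$,
\[
 \|\nabla m u\|_2^2 \leq \|\nabla v\|_2^2 + N^2 \|w\|_2^2 \lesssim \|\nabla m u\|_2^2 + (\log N)^2.
\]
We conclude that
\begin{equation} \label{equ:coercive}
 E_N + N^{1/2} \sim \|\nabla m_N u\|_2^2 + \|m_N n\|_2^2 + \bigl\| m_N \jb{\nabla}^{-1} \dot{n} \bigr\|_2^2 + N^{1/2}.
\end{equation}
Now sum, using $N_0^{-1} \|u\|_2^2 \lesssim N_0^{-1/2}$ and
\begin{equation} \label{equ:sum_symbol}
 \sum_{N \geq N_0} N^{-1} m_N(\xi)^2 \sim (N_0 + |\xi|)^{-1}.
\end{equation}
This proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

We begin with the two existence results that we take from the literature. We call a solution $X = (u, n, \partial_t n)$ \emph{smooth} if its components are continuous in time with values in every $H^k(\bR^2)$.

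\begin{proposition} \label{prop:known}
\leavevmode
\begin{itemize}
\item[(i)] \textup{(\cite{BHHT})} For every $A > 0$ there is $T_A > 0$ with the following property. Data of norm at most $A$ in $\cH^{0,-1/2}$ give rise to a solution of \eqref{equ:zakharov} in $C([-T_A,T_A]; \cH^{0,-1/2})$, which depends continuously on the data. It is unique in a Fourier restriction space that contains all smooth solutions.
\item[(ii)] \textup{(\cite{AA})} If $u_0, n_0, n_1 \in H^\infty$, $n_1 \in \dot{H}^{-1}$ and $\|u_0\|_2 < \|Q\|_2$, then \eqref{equ:zakharov} has a global smooth solution.
\end{itemize}
\end{proposition}

It therefore suffices to prove an a priori bound for smooth solutions. In the next two lemmas, $X$ is a smooth solution that satisfies \eqref{equ:small} at all times of an interval $I = [t_0, t_1]$ with $|I| \leq 1$.

\begin{lemma} \label{lem:identity}
For $K \geq K_0$,
\begin{equation} \label{equ:v_equation}
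 (i \partial_t + \Delta) v_K = n v_K - i R_K (\partial_t n \, v_K).
\end{equation}
For $N \geq N_0$, with $g_N = m_N^2 \partial_t n$,
\begin{equation} \label{equ:identity}
 \begin{aligned}
 \frac{d}{dt} E_N &= - N^{-2} \int_{\bR^2} g_N \bigl( 2 |\nabla v_N|^2 + N^2 |w_N|^2 \bigr) \, dx \\
 &\quad - 2 N^{-2} \int_{\bR^2} g_N \, n |v_N|^2 \, dx + \int_{\bR^2} g_N \jb{\nabla}^{-2} (n + |u|^2) \, dx.
 \end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Since $n \in C^1(I; L^\infty)$, the resolvent is differentiable in time, with $\partial_t R_K = - R_K (\partial_t n) R_K$. As $i \partial_t u = Hu$ and $R_K$ commutes with $H$, we obtain \eqref{equ:v_equation}.

We again drop the index $N$. By \eqref{equ:elliptic}, the first three terms of \eqref{equ:energy} add up to
\[
 \langle Hv, v \rangle + N^2 \|w\|_2^2 = N^2 \langle w, u \rangle = N^2 \|u\|_2^2 - N^4 \langle R u, u \rangle.
\]
The mass is constant. The terms in which the time derivative falls on $u$ cancel, because $RH$ is self-adjoint. The derivative of this expression is thus
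\[
 N^4 \langle R (\partial_t n) R u, u \rangle = \int_{\bR^2} \partial_t n \, |v|^2 \, dx = \int_{\bR^2} g \, m^{-2} |v|^2 \, dx.
\]
By the wave equation and $\jb{\nabla}^{-2} \Delta = -1 + \jb{\nabla}^{-2}$, the derivative of the last two terms of \eqref{equ:energy} is
\[
 - \int_{\bR^2} g |u|^2 \, dx + \int_{\bR^2} g \, \jb{\nabla}^{-2} (n + |u|^2) \, dx.
\]
Finally, \eqref{equ:elliptic} gives
\[
 2 \re (\bar{v} w) = 2 N^{-2} \re (\bar{v} H v) = N^{-2} \bigl( - \Delta |v|^2 + 2 |\nabla v|^2 + 2 n |v|^2 \bigr).
\]
Inserting this into $|u|^2 = |v|^2 + 2 \re(\bar{v} w) + |w|^2$ proves \eqref{equ:density}, and \eqref{equ:identity} follows.
\end{proof}

We will bound the right hand side of \eqref{equ:identity} in terms of
\[
 G(t) = \Bigl( \sum_K \omega_K^2 \|u_K(t)\|_4^2 \Bigr)^{1/2}, \qquad \omega_K = K K_+^{-3/4}.
\]
The equation for $u_K$ contains the interaction of $P_K n$ with the low frequencies of $u$, which is too large for Lemma~\ref{lem:strichartz}. We apply that lemma to $P_K(v_{2K} - v_K)$ instead.

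\begin{lemma} \label{lem:G}
We have $\|G\|_{L^2(I)} \lesssim \varepsilon$.
\end{lemma}

\begin{proof}
Set $b_K = \omega_K \|u_K\|_{L^2_I L^4}$. Then $\|G\|_{L^2(I)} = \|b\|_{\ell^2}$, which is finite since the solution is smooth. Also set
\[
 a_K = K K_+^{-1/2} \bigl( \|u_K(t_0)\|_2 + \|u_K\|_{L^2_I L^2} \bigr),
\]
so that $\|a\|_{\ell^2} \lesssim \varepsilon$ by \eqref{equ:u_dyadic}.

\medskip

\noindent {\bf Case 1:} $K \leq K_0$. Here $K^{1/2} \leq K_+^{1/4}$, so Bernstein's inequality gives $b_K \lesssim a_K$.

\medskip

\noindent {\bf Case 2:} $K > K_0$. Let
\[
 z = v_{2K} - v_K = \psi_K(D) u + \rho, \qquad \rho = r_{2K} - r_K,
\]
where
\[
 \psi_K(\xi) = m_{2K}(\xi)^2 - m_K(\xi)^2 = \frac{3 K^2 |\xi|^2}{(4K^2 + |\xi|^2)(K^2 + |\xi|^2)}.
\]
By \eqref{equ:v_equation},
\[
 (i \partial_t + \Delta) P_K z = P_K (n z) + P_K h, \qquad h = i R_K(\partial_t n \, v_K) - i R_{2K} (\partial_t n \, v_{2K}).
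\]
Put $\gamma_K = (K_0/K)^{1/4} \lambda_K$, so that $\sum_{K > K_0} \gamma_K^2 \lesssim 1$. Note that $K^{-1/2} K_+^{1/4} \leq (K_0/K)^{1/4}$. Hence \eqref{equ:r_bound} and \eqref{equ:sobolev} give, at each time in $I$,
\begin{equation} \label{equ:errors}
 \begin{aligned}
 \omega_K \bigl( \|\rho\|_4 + K^{-1} \|\nabla \rho\|_4 \bigr) &\lesssim \varepsilon K^{-1/2} K_+^{1/4} \lambda_K \lesssim \varepsilon \gamma_K, \\
 \omega_K K_+^{1/4} \|\rho\|_2 &\lesssim \varepsilon K^{-1} K_+^{1/2} \lambda_K \lesssim \varepsilon \gamma_K, \\
 \omega_K K_+^{-3/4} \|h\|_2 &\lesssim \varepsilon K_+^{-1/2} \lambda_K \lesssim \varepsilon \gamma_K.
 \end{aligned}
\end{equation}
By \eqref{equ:product2}, \eqref{equ:n_bound} and the form of $\psi_K$,
\begin{align*}
 \omega_K K_+^{-1/2} \|P_K (nz)\|_{4/3} &\lesssim \varepsilon \, \omega_K \bigl( \|z\|_4 + K^{-1} \|\nabla z\|_4 \bigr) \\
 &\lesssim \varepsilon \, \omega_K \sum_M \min \Bigl( \frac{M^2}{K^2}, \frac{K}{M} \Bigr) \|u_M\|_4 + \varepsilon^2 \gamma_K.
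\end{align*}
The symbol $\psi_K$ is a smooth positive function of $\xi/K$ on the support of $P_K$, so
\[
 \|u_K\|_4 \lesssim \|P_K z\|_4 + \|\rho\|_4.
\]
We now apply Lemma~\ref{lem:strichartz} to $P_K z$ with $\delta = K_+^{-1}$ and multiply by $\omega_K$. Using \eqref{equ:errors} and $\omega_K \leq \max(1, K/M) \, \omega_M$, we find
\[
 b_K \lesssim a_K + \varepsilon \gamma_K + \varepsilon \sum_M \min \Bigl( \frac{M}{K}, \frac{K}{M} \Bigr) b_M.
\]

Combining the two cases with Young's inequality gives $\|b\|_{\ell^2} \lesssim \varepsilon + \varepsilon \|b\|_{\ell^2}$. For small $\varepsilon_0$ the last term can be absorbed.
\end{proof}

We can now prove the main a priori estimate.

\begin{proposition} \label{prop:growth}
There is $C = C(\mu) \geq 1$ with the following property. Let $X$ be a smooth solution of \eqref{equ:zakharov} on $[-T,T]$ with $\|u_0\|_2 \leq \mu$, and let $N_0$ be a power of $4$. If $C e^{CT} F_{N_0}(X(0)) \leq 1$, then
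\begin{equation} \label{equ:growth}
 F_{N_0}(X(t)) \leq C e^{C|t|} F_{N_0}(X(0)) \quad \text{for } |t| \leq T.
\end{equation}
\end{proposition}

\begin{proof}
Write $F(t) = F_{N_0}(X(t))$. Let $I = [t_0, t_1]$ with $|I| \leq 1$, set $\varepsilon^2 = \sup_I F$, and suppose that $\varepsilon \leq \varepsilon_0$. Denote the three terms on the right of \eqref{equ:identity} by $A_N$, $B_N$ and $D_N$. All sums in $N$ run over $N \geq N_0$. By \eqref{equ:n_bound},
\begin{equation} \label{equ:g_bound}
 \|g_N\|_2 \leq \|g_N\|_{1/2,N} = \|\partial_t n\|_{-3/2,N} \lesssim \varepsilon N^{3/2}.
\end{equation}

\medskip

\noindent {\bf The term $A_N$.} Recall that $v_N = m_N^2 u + r_N$ and $w_N = (1 - m_N^2) u - r_N$. The Littlewood--Paley inequality $\|f\|_4^2 \lesssim \sum_K \|P_K f\|_4^2$, together with \eqref{equ:sobolev} and \eqref{equ:r_bound}, gives
\[
 \|\nabla v_N\|_4^2 + N^2 \|w_N\|_4^2 \lesssim \sum_K \min(K,N)^2 \|u_K\|_4^2 + \varepsilon^2 N (\log N)^2.
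\]
Moreover $\sum_N N^{-3/2} \min(K,N)^2 \lesssim \omega_K^2$. Hence, by \eqref{equ:g_bound},
\[
 \sum_N N^{-1} |A_N| \lesssim \varepsilon \sum_N N^{-3/2} \bigl( \|\nabla v_N\|_4^2 + N^2 \|w_N\|_4^2 \bigr) \lesssim \varepsilon G^2 + \varepsilon^3.
\]

\medskip

\noindent {\bf The term $B_N$.} By duality, \eqref{equ:product1}, \eqref{equ:n_bound}, \eqref{equ:v_bound} and \eqref{equ:g_bound},
\[
 |B_N| \lesssim N^{-2} \|g_N \bar{v}_N\|_{1/2,N} \|n v_N\|_{-1/2,N} \lesssim \varepsilon^2 \|m_N^2 u\|_{*,N}^2.
\]
By \eqref{equ:sum_symbol}, the gradient part of the last norm satisfies
\[
 \sum_N N^{-1} \|\nabla m_N^2 u\|_{1/2,N}^2 \leq \sum_N N^{-1} \|\nabla m_N u\|_2^2 \lesssim \varepsilon^2.
\]
For the $L^\infty$ part we use the mass at frequencies $\leq K_0$. For $M > K_0$ we use $\|u_M\|_\infty \lesssim M^{1/2} \|u_M\|_4 \leq M^{1/2} \omega_M^{-1} G$. Thus
\begin{align*}
 \|m_N^2 u\|_\infty &\lesssim K_0 + G \sum_{M > K_0} \min(1, N^2/M^2) M^{-1/2} M_+^{3/4} \\
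 &\lesssim \bigl( N_0^{1/2} + N^{1/4} \bigr) (1 + G).
\end{align*}
Since $\sum_N N^{-1} (N_0 + N^{1/2}) \lesssim 1$, we obtain
\[
 \sum_N N^{-1} |B_N| \lesssim \varepsilon^2 (1 + G^2).
\]

\medskip

\noindent {\bf The term $D_N$.} The Fourier transform of $|u|^2$ is bounded by a multiple of the mass, so $\|m_N \jb{\nabla}^{-1} |u|^2\|_2^2 \lesssim \log N$. Therefore
\[
 |D_N| \lesssim \bigl\| m_N \jb{\nabla}^{-1} \partial_t n \bigr\|_2^2 + \|m_N n\|_2^2 + \log N,
\]
and \eqref{equ:sum_symbol} gives $\sum_N N^{-1} |D_N| \lesssim F \leq \varepsilon^2$.

\medskip

We integrate \eqref{equ:identity} in time for each $N$, sum, and apply Lemma~\ref{lem:G}. This gives
\[
 \sup_{t \in I} \bigl| \cE(X(t)) - \cE(X(t_0)) \bigr| \lesssim \varepsilon^2 |I| + \varepsilon \|G\|_{L^2(I)}^2 \lesssim (|I| + \varepsilon) \varepsilon^2.
\]
By Lemma~\ref{lem:coercive}, $\varepsilon^2 \lesssim F(t_0) + (|I| + \varepsilon) \varepsilon^2$. After decreasing $\varepsilon_0$, we find $\tau \in (0,1]$ and $C_1 \geq 2$, depending only on $\mu$, such that
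\[
 |I| \leq \tau \ \text{ and } \ \sup_I F \leq \varepsilon_0^2 \quad \Longrightarrow \quad \sup_I F \leq C_1 F(t_0).
\]
The function $F$ is continuous. A continuity argument and iteration therefore yield $F(t) \leq C_1^{1 + t/\tau} F(0)$ on $[0,T]$, provided that $C_1^{1 + T/\tau} F(0) < \varepsilon_0^2$. This proves \eqref{equ:growth} for $t \geq 0$, with $C = \max(2 C_1 \varepsilon_0^{-2}, \tau^{-1} \log C_1)$. Negative times follow from the symmetry $(u,n)(t) \mapsto (\bar{u}, n)(-t)$.
\end{proof}

It remains to pass from smooth data to data in $\cH$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X_0 = (u_0, n_0, n_1)$, and fix $T > 0$ and $\mu$ with $\|u_0\|_2 < \mu < \|Q\|_2$. Choose $X_0^j \to X_0$ in $\cH$ with real wave components, with $\|u_0^j\|_2 \leq \mu$, and with Fourier transforms in $C_c^\infty(\bR^2 \setminus \{0\})$. By Proposition~\ref{prop:known}(ii), the corresponding solutions $X^j$ are smooth and global. The data lie in a compact subset of $\cH$, so $\sup_j F_{N_0}(X_0^j) \to 0$ as $N_0 \to \infty$. Proposition~\ref{prop:growth} then gives
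\begin{equation} \label{equ:tight}
 \lim_{N_0 \to \infty} \, \sup_j \, \sup_{|t| \leq T} F_{N_0}(X^j(t)) = 0.
\end{equation}

By the first inequality in \eqref{equ:F_controls}, the $X^j$ are bounded in $C([-T,T]; \cH)$. We may therefore apply Proposition~\ref{prop:known}(i) finitely many times with a fixed time step. It shows that the solution $X$ with data $X_0$ exists and is unique on $[-T,T]$, and that $X^j \to X$ in $C([-T,T]; \cH^{0,-1/2})$. By \eqref{equ:tight} and the second inequality in \eqref{equ:F_controls}, the high frequency tails of $X^j(t)$ are uniformly small in $\cH$. Hence the convergence holds in $C([-T,T]; \cH)$. Since $T$ was arbitrary, $X \in C(\bR; \cH)$.

Passing to the limit, we see that \eqref{equ:growth} also holds for $X$ whenever $C e^{CT} F_{N_0}(X_0) < 1$. Consequently, \eqref{equ:tight} holds for any sequence of data that converges to $X_0$ in $\cH$ and satisfies $\|u_0^j\|_2 < \mu$, whether or not the data are smooth. The argument of the previous paragraph then proves continuous dependence.
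\end{proof}

\end{document}
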